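\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=black]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Qsp}{Q^{\rm sp}}
\numberwithin{equation}{section}

\begin{document}

\title[Free energy of spherical Coulomb gases: a short proof]{A short proof of the free energy expansion for spherical Coulomb gases with point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Kang, Seo and Yang expanded, through the constant term, the free energies of rotation invariant determinantal and Pfaffian Coulomb gases on the sphere with point charges at the poles. We give a short proof of both expansions. One integration by parts, applied three times, compares every orthogonal norm with a beta integral, uniformly in the degree. No splitting into regimes is needed, and the error improves from $O(N^{-1/12}(\log N)^d)$ to $O(N^{-1/2})$.
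\end{abstract}

\maketitle

\section{Introduction and main results}

The free energy of a two-dimensional Coulomb gas with $N$ particles is predicted to have an expansion whose logarithmic and constant terms reflect the topology and the conformal geometry of the droplet \cite{JMP94,ZW06}. At general temperature, the terms up to order $N$ were obtained in \cite{LS17}. Much more is known for integrable ensembles. In the plane, the constant term was found for radial potentials in \cite{BKS23,ACC23} (see \cite{No26} for singular weights), and recently for determinantal gases with real-analytic potentials and regular compact connected droplets in \cite{BHWY26}. On compact surfaces with smooth data, the determinantal case can be treated through Bergman kernels or analytic torsion \cite{Kl14,KMMW17,Eum25}.

Byun, Kang, Seo and Yang \cite{BKSY25} considered determinantal and Pfaffian gases that fill the sphere and feel a point charge at each pole. Their proof divides the orthogonal norms into three ranges of degrees. It uses Laplace's method in the middle range and gamma integrals in the other two. The three sums are expanded separately, and the terms depending on the cut-offs are then shown to cancel. We are not aware of another proof in this generality.

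In this note we replace that analysis by a single estimate, valid for all degrees and for both symmetry classes. Apart from calculus, we use only Jensen's formula, the integration formulas of Andr\'eief and de Bruijn, and classical facts about the gamma and Barnes functions.

\subsection{Spherical Coulomb gases}

We work in the stereographic coordinate, with $dA=d^2z/\pi$. The determinantal and Pfaffian partition functions are
\begin{align}
Z_N^\C(Q)&=\int_{\C^N}\prod_{j>k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\,dA(z_j), \label{ZC}\\
Z_N^\H(Q)&=\int_{\C^N}\prod_{j>k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2e^{-2NQ(z_j)}\,dA(z_j). \label{ZH}
\end{align}

\begin{defi}[\textbf{Background measure}]\label{Def_mu}
A probability measure $d\mu=\rho(|z|)\,dA(z)$ on $\C$ is called admissible if both $\rho(r)$ and $\tilde\rho(r):=r^{-4}\rho(1/r)$ extend to positive smooth functions on $[0,\infty)$.
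\end{defi}

Smoothness at $0$ is one-sided, so odd powers of $r$ may occur in the Taylor series. Every background measure allowed in \cite{BKSY25} is admissible. Fix charges $\alpha,c\ge0$, and put
\begin{equation}\label{def Q}
q:=\alpha+c+1,\qquad n:=N+q,\qquad Q(z):=-\frac{2n}{N}U_\mu(z)-\frac{2c}{N}\log|z|,
\end{equation}
where $U_\mu(z)=-\int\log|z-\zeta|\,d\mu(\zeta)$. On the sphere, $c$ sits at the south pole and $\alpha$ at the north pole.

\begin{ex}
The uniform measure on the sphere has $\rho(r)=(1+r^2)^{-2}$ and $U_\mu(z)=-\frac12\log(1+|z|^2)$. We write $\Qsp$ for its potential \eqref{def Q}. This gives the induced spherical ensembles of random matrix theory \cite{BF24}.
\end{ex}

\subsection{Main results}

The expansions involve the Barnes $G$-function, the Riemann zeta function, and the functionals
\begin{gather*}
I[\mu]:=-\int U_\mu\,d\mu,\qquad E[\mu]:=\int\log\rho(|z|)\,d\mu(z),\\
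J[\mu]:=\int_0^\infty\Big(\frac{\rho''(r)}{\rho(r)}-\frac54\Big(\frac{\rho'(r)}{\rho(r)}\Big)^2\Big)r\,dr.
\end{gather*}
The next two theorems are the main results of \cite{BKSY25}, where the error term is $O(N^{-1/12}(\log N)^d)$ for some $d>0$.

\begin{thm}[\textbf{Determinantal gas}]\label{Thm_det}
Let $\mu$ be admissible and let $Q$ be as in \eqref{def Q}. As $N\to\infty$,
\[
\log Z_N^\C(Q)=-I[\mu]N^2+\tfrac12N\log N+C_3N+C_4\log N+C_5+O(N^{-1/2}),
\]
where
\begin{align*}
C_3&=\tfrac12\log(2\pi)-1-2qI[\mu]-\tfrac12E[\mu]-2c\,U_\mu(0),\\
C_4&=\tfrac12(\alpha^2+c^2)+\tfrac13,\\
C_5&=-q^2I[\mu]-q\big(\tfrac12E[\mu]+2c\,U_\mu(0)\big)-\tfrac5{12}-\tfrac16J[\mu]\\
&\quad+\tfrac12\big(c^2+c+\tfrac13\big)\log\rho(0)+\tfrac12\big(\alpha^2+\alpha+\tfrac13\big)\log\tilde\rho(0)\\
&\quad+\tfrac q2\big(\log(2\pi)-1\big)+2\zeta'(-1)-\log\big(G(c+1)G(\alpha+1)\big).
\end{align*}
\end{thm}

\begin{thm}[\textbf{Pfaffian gas}]\label{Thm_Pf}
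In the same setting, as $N\to\infty$,
\[
\log Z_N^\H(Q)=-2I[\mu]N^2+\tfrac12N\log N+D_3N+D_4\log N+D_5+O(N^{-1/2}),
\]
where
\begin{align*}
D_3&=\tfrac12\log(4\pi)-1-4qI[\mu]-\tfrac12E[\mu]-(4c+1)U_\mu(0),\\
D_4&=\alpha^2+\tfrac\alpha2+c^2+\tfrac c2+\tfrac5{12},\\
D_5&=-2q^2I[\mu]-q\big(\tfrac12E[\mu]+(4c+1)U_\mu(0)\big)-\tfrac5{24}-\tfrac1{12}J[\mu]\\
&\quad+\big(c^2+c+\tfrac5{24}\big)\log\rho(0)+\big(\alpha^2+\alpha+\tfrac5{24}\big)\log\tilde\rho(0)+q\big(\log(2\pi)-\tfrac12\big)\\
&\quad+4\zeta'(-1)-\log\big(G(c+1)G(c+\tfrac32)G(\alpha+1)G(\alpha+\tfrac32)\big).
\end{align*}
\end{thm}

We deduce both from one comparison formula. Write $Z_N^{(1)}=Z_N^\C$ and $Z_N^{(2)}=Z_N^\H$.

\begin{thm}[\textbf{Comparison with the spherical ensembles}]\label{Thm_comp}
For $\kappa\in\{1,2\}$, let $\gamma_\kappa(a):=\frac\kappa2(a^2+a+\frac16)+\frac1{12\kappa}$. In the same setting, as $N\to\infty$,
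\begin{align}
\begin{split}\label{comparison}
\log\frac{Z_N^{(\kappa)}(Q)}{Z_N^{(\kappa)}(\Qsp)}
&=-\kappa\Big(I[\mu]-\frac12\Big)n^2-\Big(\frac{E[\mu]+2}2+(2\kappa c+\kappa-1)U_\mu(0)\Big)n\\
&\quad+\gamma_\kappa(c)\log\rho(0)+\gamma_\kappa(\alpha)\log\tilde\rho(0)-\frac{J[\mu]+2}{6\kappa}+O(N^{-1/2}).
\end{split}
\end{align}
\end{thm}

\begin{rem}
Several ideas used here come from toric K\"ahler geometry. The variable $y$ and the function $u_1$ of Subsection~\ref{Subsec_mass} are the moment map and the symplectic potential \cite{Gu94}. Song and Zelditch \cite{SZ07,SZ10} wrote norms of monomials in these terms, and studied their ratios, along segments of symplectic potentials and against the Fubini--Study norms. The closest antecedent of Section~\ref{Sec_norms} is \cite[Section 4]{BGU10}. There Burns, Guillemin and Uribe iterate an integration by parts to expand averages of smooth functions, uniformly up to the boundary of the moment polytope, for the canonical toric metric. The identity \eqref{Stein} is also the Stein identity of the underlying measure, cf.\ \cite{Do15}. Deforming to a solvable potential is a standard way to compute free energies, see e.g.\ \cite{Kl14,BHWY26}.

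What we add is the combination of these ideas, the explicit integration along the segment in Proposition~\ref{Prop_norm}, and the bound in Lemma~\ref{Lem_L}. That bound is needed because an admissible density need not be differentiable at the poles. No result of the papers cited in this remark is used in the proof.
\end{rem}

\subsection*{Plan of the paper}
Section~\ref{Sec_prelim} expresses the partition functions through integrals over $(0,1)$. Section~\ref{Sec_norms} proves the uniform estimate for these integrals. In Section~\ref{Sec_proof} we sum it and obtain the theorems.

\section{Preliminaries and outline of the proof}\label{Sec_prelim}

\subsection{Partition functions and orthogonal norms}

Let $h_{k,M}:=\int_\C|z|^{2k}e^{-MQ}\,dA$. We recall the well-known product formulas
\begin{equation}\label{product}
Z_N^\C(Q)=N!\prod_{j=0}^{N-1}h_{j,N},\qquad Z_N^\H(Q)=N!\prod_{j=0}^{N-1}2h_{2j+1,2N}.
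\end{equation}
By Andr\'eief's formula, $Z_N^\C(Q)/N!$ is the Gram determinant of $1,z,\dots,z^{N-1}$ for the weight $e^{-NQ}$. The Gram matrix is diagonal because $Q$ is radial, which gives the first formula.

The polynomial factor in \eqref{ZH} is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ times $\prod_j(z_j-\bar z_j)$. So de Bruijn's formula \cite{dB55} gives
\[
Z_N^\H(Q)=N!\operatorname{Pf}[a_{kl}]_{k,l=0}^{2N-1},\qquad a_{kl}=\int_\C(z^k\bar z^l-z^l\bar z^k)(z-\bar z)e^{-2NQ}\,dA.
\]
Here $a_{kl}=0$ unless $|k-l|=1$, and $a_{k,k+1}=2h_{k+1,2N}$. The Pfaffian is therefore $a_{01}a_{23}\cdots a_{2N-2,2N-1}$, which gives the second formula.

\subsection{The mass coordinate}\label{Subsec_mass}

The map
\[
r\mapsto y:=\mu(\{|z|\le r\})=\int_0^r2s\rho(s)\,ds
\]
is a diffeomorphism of $(0,\infty)$ onto $(0,1)$, and it carries the law of $|z|$ under $\mu$ to Lebesgue measure. We regard $r$ as a function of $y$. From now on, primes denote derivatives in $y$, except on $\rho$ and $\zeta$.

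Jensen's formula gives $U_\mu(r)=-\int\log\max(r,|z|)\,d\mu(z)$. Hence $U_\mu$ is continuous at $0$, $r\partial_rU_\mu=-y$, and $U_\mu(r)+\log r\to0$ as $r\to\infty$. Define
\begin{equation}\label{def u1}
u_1(y):=y\log r^2+2U_\mu(r),\qquad\text{so that}\qquad u_1'=\log r^2,\quad u_1''=\frac1{r^2\rho(r)}.
\end{equation}
For the uniform measure on the sphere, $y=r^2/(1+r^2)$ and this function is
\[
u_0(y):=y\log y+(1-y)\log(1-y),\qquad u_0''=\frac1\sigma,\qquad\sigma(y):=y(1-y).
\]
For $0\le t\le1$, set
\[
v:=u_1-u_0,\qquad u_t:=u_0+tv,\qquad w_t:=\frac1{u_t''},\qquad p:=\frac{\sigma}{w_1}.
\]
We have $y\sim\rho(0)r^2$ as $r\to0$, and $1-y\sim\tilde\rho(0)r^{-2}$ as $r\to\infty$. Since $v'=\log(r^2(1-y)/y)$, the functions $v$ and $v'$ extend continuously to $[0,1]$, with
\begin{equation}\label{endpoints}
v(0)=2U_\mu(0),\qquad v(1)=0,\qquad v'(0)=-\log\rho(0),\qquad v'(1)=\log\tilde\rho(0).
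\end{equation}

To record higher derivatives, let $S^a$ be the space of $f\in C^\infty(0,1)$ such that
\[
|f^{(k)}|\le C_k\,\sigma^{a-k}\qquad\text{for all }k\ge0.
\]
If $f$ depends on the parameter $t$, or on the parameter $\tau$ introduced below, then $f\in S^a$ means that the $C_k$ can be chosen independently of these parameters. Clearly $\sigma^a\in S^a$, $S^aS^b\subset S^{a+b}$, and $S^a\subset S^b$ for $a\ge b$. Differentiation maps $S^a$ to $S^{a-1}$. If $f\in S^0$ is bounded away from zero, then $1/f\in S^0$.

\begin{lem}\label{Lem_reg}
The ratio $w_t/\sigma$ lies between two positive constants independent of $t$, and
\[
\log p\in S^{1/2},\qquad v''\in S^{-1/2},\qquad w_t-\sigma\in S^{3/2}.
\]
In particular, $w_t\in S^1$ and $w_t''\in S^{-1/2}$.
\end{lem}

\begin{proof}
Write $y=r^2g(r)$, where $g(r)=\int_0^12s\rho(rs)\,ds$ is smooth and positive on $[0,\infty)$, with $g(0)=\rho(0)$. Then $\sqrt y=r\sqrt{g(r)}$ is a smooth coordinate up to $r=0$. So near $y=0$, the function $p=(1-y)g(r)/\rho(r)$ is smooth in $\sqrt y$ and equals $1$ at $y=0$. It follows that $(p-1)^{(k)}=O(y^{1/2-k})$ there, for every $k\ge0$.

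The inversion $r\mapsto1/r$ exchanges $\rho$ with $\tilde\rho$ and $y$ with $1-y$, and it preserves $w_1=r^2\rho(r)$. The same argument therefore applies at $y=1$. Thus $p-1\in S^{1/2}$, and $p$ lies between two positive constants. The assertions now follow from
\[
(\log p)'=\frac{p'}p,\qquad v''=\frac{p-1}\sigma,\qquad\frac{w_t}{\sigma}=\frac1{1+t(p-1)}=1-\frac{t(p-1)}{1+t(p-1)}.\qedhere
\]
\end{proof}

\subsection{Outline of the proof}

For $m>0$ and $0<\tau<1$, define
\begin{equation}\label{def H}
H_t(m,\tau):=\int_0^1e_t(y)\,u_t''(y)\,dy,\qquad e_t:=\exp\big(m[u_t+(\tau-y)u_t']\big).
\end{equation}
Since $e_0=y^{m\tau}(1-y)^{m(1-\tau)}$, the integral $H_0$ is the beta integral $B(m\tau,m(1-\tau))$. Put $\tau_j:=(j+c+1)/n$. By \eqref{def u1}, we have $2U_\mu=u_1-yu_1'$ and $2\,dr/r=u_1''\,dy$. Hence, for $\kappa\in\{1,2\}$,
\[
h_{\kappa(j+1)-1,\kappa N}=\int_0^\infty r^{2\kappa n\tau_j}e^{2\kappa nU_\mu(r)}\,\frac{2\,dr}r=H_1(\kappa n,\tau_j).
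\]
So \eqref{product} becomes
\begin{equation}\label{Z as H}
Z_N^{(\kappa)}(Q)=N!\,\kappa^N\prod_{j=0}^{N-1}H_1(\kappa n,\tau_j),\qquad
Z_N^{(\kappa)}(\Qsp)=N!\,\kappa^N\prod_{j=0}^{N-1}H_0(\kappa n,\tau_j).
\end{equation}
The two symmetry classes thus involve the same points $\tau_j$. We will expand $\partial_t\log H_t$ uniformly in $\tau$, integrate over $t$, and then sum over $j$ by the midpoint rule.

\section{Asymptotic analysis of the orthogonal norms}\label{Sec_norms}

Fix $t\in[0,1]$ and $\tau\in(0,1)$, and write $w=w_t$ and $y_s=(1-s)\tau+sy$. If $f''\in S^{-1/2}$, then $f$ and $f'$ are bounded, and we define
\begin{equation}\label{def L}
Lf:=w\,\phi',\qquad\text{where}\quad\phi(y):=\frac{f(y)-f(\tau)}{y-\tau}=\int_0^1f'(y_s)\,ds.
\end{equation}
Constants denoted by $C$ or $C_k$ in this section do not depend on $t$, $\tau$, $m$ or $y$.

\begin{lem}\label{Lem_L}
If $f''\in S^{-1/2}$, then
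\[
|Lf(y)|\le C\sigma(\tau)^{-1/2}\sigma(y)\qquad\text{and}\qquad\sigma(\tau)\,(Lf)''\in S^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $a=\sigma(\tau)$ and $x=\sigma(y)$. Since $\sigma$ is concave, $\sigma(y_s)\ge(1-s)a+sx$. So for $k\ge1$,
\[
|\phi^{(k)}(y)|=\Big|\int_0^1s^kf^{(k+1)}(y_s)\,ds\Big|\le C_k\int_0^1s^k\big((1-s)a+sx\big)^{1/2-k}\,ds.
\]
For $k=1$, dropping $sx$ gives $|\phi'|\le Ca^{-1/2}$, and the first assertion follows. For $k\ge2$, we use $((1-s)a+sx)^{2-k}\le(sx)^{2-k}$ to get
\[
|\phi^{(k)}(y)|\le C_kx^{2-k}\int_0^1\frac{ds}{((1-s)a+sx)^{3/2}}=\frac{2C_k\,x^{2-k}}{\sqrt{ax}\,(\sqrt a+\sqrt x)}\le\frac{2C_k}a\,x^{3/2-k}.
\]
Thus $a\phi''\in S^{-1/2}$ and $a\phi'\in S^0$. By Lemma~\ref{Lem_reg}, each term of
\begin{equation}\label{Lf''}
(Lf)''=w''\phi'+2w'\phi''+w\phi'''
\end{equation}
therefore lies in $S^{-1/2}$ after multiplication by $a$.
\end{proof}

Let $\langle\cdot\rangle$ denote expectation for the probability measure $H_t^{-1}e_tu_t''\,dy$ on $(0,1)$.

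\begin{lem}\label{Lem_ibp}
We have $\langle y\rangle=\tau$ and $\partial_t\log H_t=m\langle v\rangle$. Moreover, if $f''\in S^{-1/2}$, then
\begin{equation}\label{step}
\langle f\rangle=f(\tau)+\frac1m\langle Lf\rangle.
\end{equation}
\end{lem}

\begin{proof}
Since $v$ and $v'$ are bounded, $e_t$ is comparable to $y^{m\tau}(1-y)^{m(1-\tau)}$ for fixed $m$ and $\tau$. So $e_t$ vanishes at both endpoints, and $e_tu_t''$ has an integrable majorant independent of $t$. Also $e_t'=m(\tau-y)u_t''e_t$. Integrating $(\psi e_t)'$ over $(0,1)$, we obtain
\begin{equation}\label{Stein}
m\langle(y-\tau)\psi\rangle=\langle w\psi'\rangle
\end{equation}
for every $\psi\in C^1(0,1)$ such that $\psi$ and $w\psi'$ are bounded. The choice $\psi=1$ gives $\langle y\rangle=\tau$. The choice $\psi=\phi$ gives \eqref{step}. Finally, differentiating \eqref{def H} under the integral sign,
\[
\partial_t\log H_t=\big\langle mv+m(\tau-y)v'+wv''\big\rangle,
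\]
and the last two terms cancel by \eqref{Stein} with $\psi=v'$.
\end{proof}

We come to the main estimate. Define
\begin{equation}\label{def F}
b_t:=\frac{(w_t')^2}{12w_t}-\frac{w_t''}8,\qquad F_m:=mv+\frac12\log p+\frac{b_1-b_0}m.
\end{equation}

\begin{prop}\label{Prop_norm}
We have $b_1-b_0\in S^{-1/2}$, and for all $m>0$ and $0<\tau<1$,
\[
\Big|\log\frac{H_1(m,\tau)}{H_0(m,\tau)}-F_m(\tau)\Big|\le\frac C{m^2\sigma(\tau)^{3/2}}.
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{Lem_reg} and~\ref{Lem_L}, the functions $v$, $\sigma(\tau)Lv$ and $\sigma(\tau)^2L^2v$ all have second derivatives in $S^{-1/2}$. We may therefore apply \eqref{step} three times:
\begin{equation}\label{three steps}
\partial_t\log H_t=m\langle v\rangle=mv(\tau)+Lv(\tau)+\frac1mL^2v(\tau)+\frac1{m^2}\langle L^3v\rangle.
\end{equation}
Lemma~\ref{Lem_L} also gives $|L^3v(y)|\le C\sigma(\tau)^{-5/2}\sigma(y)$. By concavity, $\langle\sigma\rangle\le\sigma(\langle y\rangle)=\sigma(\tau)$. Hence the last term of \eqref{three steps} is at most $Cm^{-2}\sigma(\tau)^{-3/2}$ in absolute value.

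The two middle terms are exact derivatives in $t$. Indeed, \eqref{def L} gives $\phi^{(k)}(\tau)=f^{(k+1)}(\tau)/(k+1)$, and in particular $Lf=\frac12wf''$ at $y=\tau$. Together with \eqref{Lf''}, this shows that at $y=\tau$,
\[
Lv=\tfrac12wv'',\qquad L^2v=\tfrac14ww''v''+\tfrac13ww'v'''+\tfrac18w^2v''''.
\]
On the other hand, $\partial_tw=-w^2v''$. So $-\frac12\partial_t\log w=\frac12wv''$, and
\begin{align*}
\partial_tb_t&=-\frac{w'}{6w}(w^2v'')'+\frac1{12}(w')^2v''+\frac18(w^2v'')''\\
&=\tfrac14ww''v''+\tfrac13ww'v'''+\tfrac18w^2v''''.
\end{align*}
The last expression lies in $S^{-1/2}$ by Lemma~\ref{Lem_reg}, and hence so does $b_1-b_0$. Since $p=w_0/w_1$, integrating \eqref{three steps} over $0\le t\le1$ completes the proof.
\end{proof}

\section{Proof of main results}\label{Sec_proof}

\subsection{Proof of Theorem~\ref{Thm_comp}}

We first evaluate the integrals of the three terms of $F_m$.

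\begin{lem}\label{Lem_int}
We have
\begin{gather*}
\int_0^1v\,dy=\frac12-I[\mu],\qquad\int_0^1\log p\,dy=2U_\mu(0)-E[\mu]-2,\\
\int_0^1(b_1-b_0)\,dy=\frac{\log(\rho(0)\tilde\rho(0))}{12}-\frac{J[\mu]+2}6.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{endpoints}, $u_1(0)=2U_\mu(0)$ and $u_1(1)=0$. Integrating $u_1=yu_1'+2U_\mu$ by parts gives $\int u_1=-\int u_1-2I[\mu]$. Since $\int u_0=-\frac12$, the first formula follows. The second follows from $\log p=\log\sigma-u_1'-\log\rho(r)$ and $\int\log\sigma=-2$.

For the third, write $w=w_1$ and $\ell=r\rho'/\rho$. Then $r\partial_r=2w\partial_y$ and $w'=1+\ell/2$, so
\[
r^2\Big(\frac{\rho''}\rho-\frac54\Big(\frac{\rho'}\rho\Big)^2\Big)=r\partial_r\ell-\ell-\frac{\ell^2}4=4ww''+1-(w')^2.
\]
By Lemma~\ref{Lem_reg}, $w'=1-2y+O(\sigma^{1/2})$. Hence $(1-(w')^2)/w$ is integrable and $\int w''=\int\sigma''=-2$. As $dr/r=dy/(2w)$, we obtain
\[
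J[\mu]=-4+\frac12\int_0^1\frac{1-(w')^2}w\,dy.
\]
Using $(\sigma')^2=1-4\sigma$ and $v''=1/w-1/\sigma$, we can write
\[
b_1-b_0=\frac1{12}\Big(v''+4-\frac{1-(w')^2}w\Big)-\frac{w''-\sigma''}8.
\]
Integrating this and using \eqref{endpoints} gives the third formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_comp}]
Let $F=F_{\kappa n}$. For $0\le j<N$ we have $\sigma(\tau_j)\ge\min(j+1,N-j)/(2n)$. So the errors in Proposition~\ref{Prop_norm} add up to at most $Cn^{-1/2}\sum_{k\ge1}k^{-3/2}$, and \eqref{Z as H} gives
\begin{equation}\label{sum F}
\log\frac{Z_N^{(\kappa)}(Q)}{Z_N^{(\kappa)}(\Qsp)}=\sum_{j=0}^{N-1}F(\tau_j)+O(n^{-1/2}).
\end{equation}

The intervals of length $1/n$ centred at the points $\tau_j$ tile $[\delta_0,1-\delta_1]$, where
\[
\delta_0=\frac{c+1/2}n,\qquad\delta_1=\frac{\alpha+1/2}n.
\]
The rule $f(0)=\int_{-1/2}^{1/2}f-\frac1{24}[f']_{-1/2}^{1/2}$ is exact for quadratics. By Taylor's theorem, its error in general is $O(\int_{-1/2}^{1/2}|f'''|)$. Rescaling and adding over the intervals, we get
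\begin{equation}\label{midpoint}
\sum_{j=0}^{N-1}F(\tau_j)=n\int_{\delta_0}^{1-\delta_1}F\,dy-\frac{F'(1-\delta_1)-F'(\delta_0)}{24n}+O\Big(\frac1{n^2}\int_{\delta_0}^{1-\delta_1}|F'''|\,dy\Big).
\end{equation}
By Lemma~\ref{Lem_reg} and Proposition~\ref{Prop_norm}, we have $v''\in S^{-1/2}$ and
\[
|(F-\kappa nv)^{(k)}|\le C_k\big(\sigma^{1/2-k}+n^{-1}\sigma^{-1/2-k}\big).
\]
On $[\delta_0,1-\delta_1]$ we have $\sigma\ge1/(4n)$, and so $|F'''|\le Cn\sigma^{-3/2}$. The remainder in \eqref{midpoint} is therefore $O(n^{-1/2})$. The same bounds give $v'(y)=v'(0)+O(y^{1/2})$ and
\begin{align*}
\frac{F'(\delta_0)}n&=\kappa v'(0)+O(n^{-1/2}),\\
n\int_0^{\delta_0}F\,dy&=\kappa n^2\Big(\delta_0v(0)+\frac{\delta_0^2}2v'(0)\Big)+O(n^{-1/2}).
\end{align*}
The corresponding formulas at $y=1$ follow by reflection. Since $v(1)=0$ and $(c+\frac12)^2-\frac1{12}=c^2+c+\frac16$, we arrive at
\begin{align*}
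\sum_{j=0}^{N-1}F(\tau_j)&=\kappa n^2\int_0^1v\,dy+\frac n2\int_0^1\log p\,dy+\frac1\kappa\int_0^1(b_1-b_0)\,dy-\kappa n\Big(c+\frac12\Big)v(0)\\
&\quad-\frac\kappa2\Big(c^2+c+\frac16\Big)v'(0)+\frac\kappa2\Big(\alpha^2+\alpha+\frac16\Big)v'(1)+O(n^{-1/2}).
\end{align*}
Inserting \eqref{endpoints} and Lemma~\ref{Lem_int} turns \eqref{sum F} into \eqref{comparison}.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm_det} and~\ref{Thm_Pf}}

It remains to recall the classical evaluation of the spherical ensembles, which also appears as an example in \cite{BKSY25}. Let
\[
G_N(a):=\prod_{j=0}^{N-1}\Gamma(j+a+1)=\frac{G(N+a+1)}{G(a+1)}.
\]
We have $H_0(\kappa n,\tau_j)=B(\kappa(j+c+1),\kappa(N-j+\alpha))$. So \eqref{Z as H}, together with the duplication formula when $\kappa=2$, gives
\begin{align*}
Z_N^\C(\Qsp)&=N!\,\frac{G_N(c)G_N(\alpha)}{\Gamma(n)^N},\\
Z_N^\H(\Qsp)&=N!\,\frac{G_N(c)G_N(c+\frac12)G_N(\alpha)G_N(\alpha+\frac12)}{\big(\sqrt\pi\,\Gamma(n)\Gamma(n+\frac12)\big)^N}.
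\end{align*}
For fixed $a$, the expansions of Stirling and Barnes \cite[Sections 5.11 and 5.17]{NIST} read
\begin{align*}
\log\Gamma(N+a)&=\Big(N+a-\frac12\Big)\log N-N+\frac{\log(2\pi)}2+\frac{a^2-a+1/6}{2N}+O(N^{-2}),\\
\log G(N+a+1)&=\Big(\frac{(N+a)^2}2-\frac1{12}\Big)\log N-\frac34N^2-aN\\
&\quad+\frac{N+a}2\log(2\pi)+\zeta'(-1)+O(N^{-1}).
\end{align*}
Substituting them, we find
\begin{align*}
\log Z_N^\C(\Qsp)&=-\tfrac12N^2+\tfrac12N\log N+\big(\tfrac12\log(2\pi)-q\big)N+C_4\log N\\
&\quad-\tfrac12q^2+\tfrac q2\big(1+\log(2\pi)\big)-\tfrac1{12}+2\zeta'(-1)\\
&\quad-\log\big(G(c+1)G(\alpha+1)\big)+O(N^{-1}),\\
\log Z_N^\H(\Qsp)&=-N^2+\tfrac12N\log N+\big(\tfrac12\log(4\pi)-2q\big)N+D_4\log N\\
&\quad-q^2+q\big(\tfrac12+\log(2\pi)\big)-\tfrac1{24}+4\zeta'(-1)\\
&\quad-\log\big(G(c+1)G(c+\tfrac32)G(\alpha+1)G(\alpha+\tfrac32)\big)+O(N^{-1}).
\end{align*}
Now add \eqref{comparison} with $n=N+q$, noting that $\gamma_1(a)=\frac12(a^2+a+\frac13)$ and $\gamma_2(a)=a^2+a+\frac5{24}$. The case $\kappa=1$ is Theorem~\ref{Thm_det}, and the case $\kappa=2$ is Theorem~\ref{Thm_Pf}. \qed

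\end{document}
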